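\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_{\rm m}}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\B}{{\mathfrak B}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Fl}{{\rm Fl}}
\newcommand{\MC}{{\rm MC}}
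\newcommand{\gr}{{\rm gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lq}{\Lambda_q}

\begin{document}

\title[Positivity of the Pontryagin product]{Motivic Chern classes of affine Schubert cells\\ and positivity of the Pontryagin product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a positivity theorem for the Pontryagin product of equivariant motivic Chern classes of Schubert cells in the affine Grassmannian. Up to a predictable sign, each structure constant is a finite sum of products of Demazure--Lusztig factors in which no positive root is used twice. The theorem holds, more generally, for the action of the affine Grassmannian on affine flag varieties of ramified groups. We express the constants by means of a mixed Hodge module on a unipotent group and compute with iterated nearby cycles. Setting the Hodge parameter equal to zero, we obtain a refinement of the recently proved positivity in the equivariant quantum $K$-theory of complete flag varieties.
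\end{abstract}

\maketitle

{\footnotesize Key words: affine Grassmannian, Pontryagin product, motivic Chern class, parahoric group scheme, nearby cycles.}
\bigskip

\centerline{\sc Contents}
\medskip

\noindent \phantom{\S 1.} \ Introduction\\
\S 1. \ Preliminaries\\
\S 2. \ Parahoric torsors over the projective line\\
\S 3. \ Dual classes and the structure constants\\
\S 4. \ Nearby cycles and positivity\\
\phantom{\S 1.} \ References

\section*{Introduction}

The motivic Chern class of a Schubert cell is a class in equivariant $K$-theory which depends on a parameter $q$ recording the Hodge filtration. It interpolates between the coherent sheaves attached to the Schubert variety, at $q=0$, and the Chern--Schwartz--MacPherson (CSM) class of the cell, at $q=1$. The simplest example is the cell $\bP^1\setminus\{\infty\}$. In the normalization that we will use, its class is $[\cO]-q[\Omega^1(\log\infty)]$.

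The sign of the structure constants has been studied at both ends. At $q=0$, the constants of a finite dimensional flag variety alternate in sign, by theorems of Brion \cite{Brion} and of Anderson, Griffeth and Miller \cite{AGM}. For the Pontryagin product in the $K$-homology of the affine Grassmannian, the corresponding statement was conjectured by Lam, Schilling and Shimozono \cite{LSS} in type $A$ and, equivariantly and in all types, by Kumar \cite{KumarConj}. By a theorem of Kato \cite{Kato}, it amounts to positivity in the equivariant quantum $K$-theory of complete flag varieties, and this has just been proved in \cite{QKB} and \cite{QKP}. At $q=1$, Sch\"urmann, Simpson and Wang \cite{SSW} proved the conjecture of Mihalcea and of Knutson and Zinn-Justin on the signs of the non-equivariant constants of finite dimensional flag varieties. For general $q$, Knutson and Zinn-Justin \cite{KZJ} found manifestly positive formulas for $d$-step flag varieties of type $A$, with $d\le 2$ equivariantly and $d\le 3$ non-equivariantly. These results leave open the question of whether the Pontryagin product is positive for general $q$, and of what positivity should mean there. (We do not know a place where an answer has been conjectured.)

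In this paper, we answer this question in all types. We also allow the second factor to come from an affine flag variety of a ramified group. Our data are a simply connected almost simple complex group $H$, a pinned automorphism $\sigma$ of $H$, which may be trivial, and a $\sigma$-stable standard parabolic subgroup $P$. They give the affine Grassmannian $\Gr$ of $H$ and an affine flag variety $\Fl$ for the loop group twisted by $\sigma$. The fixed torus $T=T_H^\sigma$ acts on both. To a Schubert cell $C_x$ of dimension $\ell(x)$ we attach a class $M_x$, the direct image of $\sum_p(-q)^p[\Omega^p(\log)]$ from a compactification with normal crossings boundary. It is Serre dual to the motivic Chern class $\MC_x$ of \cite{BSY}, \cite{AMSS}, \cite{FRW}. The localized $K$-homology of $\Gr$ acts on that of $\Fl$; when $\sigma=1$ and $P=H$, we have $\Fl=\Gr$ and the action is the Pontryagin product. (See \S\ref{prelim} for the definitions.) For cells $C_\lambda\subset\Gr$ and $C_x\subset \Fl$, write
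\begin{equation}\label{defa}
M_\lambda * M_x=\sum_z a_{\lambda,x}^z\, M_z ,\qquad d=\ell(\lambda)+\ell(x)-\ell(z).
\end{equation}
Let $\Phi^+$ be the set of positive roots of $H$. We regard them as characters of $T$ and denote by $Q$ the lattice of characters that they generate. Our main result is the following:

\begin{thm}\label{thm01}
The rational function $(-1)^d a_{\lambda,x}^z$ is a finite (possibly empty) sum of terms
\begin{equation}\label{term}
q^k\, e^{\nu}\prod_{\beta\in A}\frac{e^\beta-1}{1-qe^\beta}\ \prod_{\beta\in A'}\frac{1-q}{1-qe^\beta}\, .
\end{equation}
Here $k\geq 0$, the sets $A, A'\subset\Phi^+$ are disjoint, and $\nu\in Q$ is of the form $\sum_{\beta\in A'}c_\beta\beta$ with rational numbers $0<c_\beta<1$. The same statement holds for the structure constants of the classes $\MC_x$.
\end{thm}

Set $\xi_\beta=(e^\beta-1)/(1-qe^\beta)$, so that
\begin{equation}\label{xi}
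\frac{1-q}{1-qe^\beta}=1+q\xi_\beta,\qquad \frac{(1-q)e^\beta}{1-qe^\beta}=1+\xi_\beta .
\end{equation}
Up to normalization, these three functions are the entries of the $R$-matrix used in \cite{KZJ}. In type $A$ they suffice:

\begin{cor}\label{cor02}
Suppose that $H={\rm SL}_n$ and $\sigma=1$. Then $(-1)^da_{\lambda,x}^z$ can be written as a polynomial in $q$ and the $\xi_\beta$, $\beta\in\Phi^+$, with non-negative integer coefficients and of degree at most one in each $\xi_\beta$.
\end{cor}

At $q=0$, the class $M_x$ is that of the structure sheaf of the Schubert variety. Hence we obtain:

\begin{cor}\label{cor03}
After multiplication by $(-1)^d$, the structure constants for the structure sheaves of Schubert varieties are finite sums of terms $e^\nu\prod_{\beta\in A}(e^\beta-1)$, with $A$ and $\nu$ as in Theorem \ref{thm01}. In particular, they are polynomials with non-negative integer coefficients in the $e^\alpha-1$, for $\alpha$ simple. If $H={\rm SL}_n$ and $\sigma=1$, they are sums of square-free monomials in the $e^\beta-1$, $\beta\in\Phi^+$.
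\end{cor}

For $\sigma=1$ and $P=H$, the second assertion is the statement which follows from \cite{QKB} or \cite{QKP}; our proof does not use these works. The other two assertions refine it. By \cite{Kato}, they hold as well for the equivariant quantum $K$-theory of $H/B$, up to the substitution $e^\beta\mapsto e^{-\beta}$ which depends on conventions. For statements of this kind in ordinary equivariant cohomology, see \cite{Graham} and \cite{Anderson}. The limit $q\to 1$ of Theorem \ref{thm01} is given in Corollary \ref{corCSM}. The relation between that limit and the quantum cohomology of cotangent bundles is the subject of \cite{CCCL}.

We now explain the proof. Following Beilinson and Drinfeld \cite{BD}, Gaitsgory \cite{Gaitsgory} and Zhu \cite{Zhu}, we view a point of $\Gr\times\Fl$ as a modification of the trivial torsor at two distinct points of a curve. Our curve is $\bP^1$ and, as in \cite{HNY}, the structure group is a parahoric group scheme with an opposite Iwahori structure at infinity. The isomorphism classes of torsors provide classes which are dual to the $M_z$. (These play the role of the opposite cells in Kashiwara's flag manifold \cite{Kashiwara}; compare \cite{AMSS} and \cite{SXZ}.) A product of two cells need not be transversal to the isomorphism classes, but it becomes so when the first cell is allowed to move under the unipotent radical $N$ of the opposite Borel subgroup. In this way, $a_{\lambda,x}^z$ is computed by a projective family over $N$ with a normal crossings divisor that is split into two parts.

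The complement of each part is proper over an affine variety. We apply Artin vanishing on both sides, which is the argument of Beilinson's lemma \cite[3.3]{Beilinson} and of \cite{SSW}. It shows that the cohomology of the family is a single mixed Hodge module on $N$, and the structure constant is then the Hilbert series of its Hodge filtration. Finally, we decompose this series by taking nearby and vanishing cycles along the root hyperplanes, one at a time. (The non-equivariant behavior of such classes under nearby cycles was determined by Sch\"urmann \cite{Schurmann}.) Each root contributes at most one factor to (\ref{term}). The set $A$ comes from unipotent vanishing cycles, and the set $A'$ and the weight $\nu$ come from non-unipotent monodromy. The multiplicities of the terms are dimensions of graded pieces of Hodge filtrations; we do not give a combinatorial rule for them.

Here is the plan of the paper. In \S 1 we define the classes and the product. In \S 2 we introduce the stack of torsors and prove the affineness and transversality statements. In \S 3 we deduce a geometric formula for the constants. In \S 4 we prove a general positivity statement for equivariant families (Theorem \ref{general}), obtain the results above, and give two examples.
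\smallskip

\noindent{\bf Notations:} We work over $\C$. We write $e^\chi$ for the class, in the representation ring $R(T)$, of the one-dimensional representation of weight $\chi$, and $\bK$ for the fraction field of $R(T)$. Direct and inverse images in $K$-theory are derived. For a vector bundle $\mathcal V$ we set $\Lq(\mathcal V)=\sum_p(-q)^p[\wedge^p\mathcal V]$. This is multiplicative in exact sequences and invertible as a power series in $q$. We abbreviate ``simple normal crossings'' to snc.

\section{Preliminaries}\label{prelim}

\subsection{Affine flag varieties}

\subsubsection{}
Let $T_H\subset B$ be the torus and the Borel subgroup of the pinning of $H$, let $B^-$ be the opposite Borel subgroup and let $N$ be its unipotent radical. Let $e$ be the order of $\sigma$. We let $\sigma$ act on a variable $v$ by a primitive $e$-th root of unity and set $t=v^e$. The group $T=T_H^\sigma$ is a torus, since $\sigma$ permutes a basis of $X_*(T_H)$. The sum $\theta$ of the positive coroots is a cocharacter of $T$ which is positive on $\Phi^+$.

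Consider the loop group $LG=H(\C((v)))^\sigma$. Let $I\subset\mathcal P$ be the subgroups of $H(\C[[v]])^\sigma$ given by the conditions $g(0)\in B$, resp.\ $g(0)\in P$. Set
\[
\Fl=LG/\mathcal P,\qquad I^-=\{g\in H(\C[v^{-1}])^\sigma\mid g(\infty)\in B^-\}.
\]
The ind-projective scheme $\Fl$ is a partial flag variety of an affine Kac--Moody group. We will use the following standard facts (\cite[\S\S 8, 9]{PR}, \cite[Ch.~7, 8]{KumarBook}).

(a) The $I$-orbits $C_x$ are indexed by the cosets $x\in W_a/W_{\mathcal P}$ in the affine Weyl group $W_a$. Each $C_x$ is a representation of $T$ of dimension $\ell(x)$ without zero weights. We denote its origin also by $x$, and its closure by $X_x$. There is a cocharacter of $T\times\Gm$, where $\Gm$ scales $v$, which contracts $C_x$ to $x$.

(b) The orbits $I^-x$ are pairwise disjoint, and $I^-x\cap C_x=\{x\}$.

(c) The Bott--Samelson resolution $\rho: Y_x\to X_x$ is $I$-equivariant and is an isomorphism over $C_x$. The complement $D_x$ of $C_x$ in the smooth projective variety $Y_x$ is an snc divisor with $I$-stable components. The $T$-fixed points of $Y_x$ are isolated, and $R\rho_*\cO_{Y_x}=\cO_{X_x}$.

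\subsubsection{}
We write $\Gr=H(\C((v-1)))/H(\C[[v-1]])$ for the affine Grassmannian of $H$, with local parameter $v-1$, and $I_H$ for the Iwahori subgroup given by $B$. Its cells $C_\lambda$ are indexed by $\lambda\in X_*(T_H)$, the origin being the point $\lambda(v-1)$. We use the notations $X_\lambda$, $Y_\lambda$, $D_\lambda$ as above. Since no root is trivial on $T$, the tori $T$ and $T_H$ have the same fixed points on these varieties.

\subsection{The classes and their product}

\subsubsection{}\label{classes}
By the localization theorem, the $T$-equivariant $K$-homology of $\Fl$, tensored with $\bK(q)$, has a basis consisting of the classes $\delta_w$ of the fixed points. Define
\[
M_x=\rho_*\Lq(\Omega^1_{Y_x}(\log D_x)),\qquad
\MC_x=\rho_*\big(\Lq(\Omega^1_{Y_x}(\log D_x))\cdot[\cO(-D_x)]\big),
\]
and write $M_x=\sum_w M_x(w)\delta_w$. We do the same for $\Gr$. The class $\MC_x$ is the equivariant motivic Chern class of $C_x$ with parameter $y=-q$, and does not depend on $Y_x$ (\cite{AMSS}, \cite{FRW}). Denote by a bar the involution that inverts $q$ and all $e^\chi$ and fixes the $\delta_w$. Serre duality on $Y_x$ gives
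\begin{equation}\label{serre}
\overline{M}_x=q^{-\ell(x)}\MC_x .
\end{equation}

Both $M_x$ and $\MC_x$ are supported on $X_x$ and have coefficients in $\bK[q]$. For both, the coefficient of $\delta_x$ is
\begin{equation}\label{leading}
\prod_\chi\frac{1-qe^{-\chi}}{1-e^{-\chi}},
\end{equation}
where $\chi$ runs over the weights of $C_x$. This is a unit of $\bK[[q]]$. In particular, each of the two families is a basis.

\subsubsection{}\label{product}
For $g\in T_H(\C(v))$ set $\Nm(g)=\prod_{j=0}^{e-1}\sigma^j(g)$. For $\kappa\in X_*(T_H)$, let $t_\kappa\in W_a$ be the translation represented by $\Nm(\kappa(v))$. The product in (\ref{defa}) is the $\bK(q)$-bilinear map given by
\[
\delta_\kappa *\delta_w=\delta_{t_\kappa w}.
\]
For $\sigma=1$ and $P=H$, this reads $\delta_\kappa*\delta_\mu=\delta_{\kappa+\mu}$ and is the Pontryagin product (\cite{LSS}, \cite{KumarConj}). In general, it is the rule by which fixed points specialize in the global affine Grassmannians of \cite{Gaitsgory}, \cite{Zhu}, \cite{PZ}. By \S\ref{classes}, the sum in (\ref{defa}) is finite and the constants $a_{\lambda,x}^z\in\bK(q)$ are regular at $q=0$. The same is true for the basis $\MC_x$.

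\begin{Remark}\label{hecke}
The constants have a purely algebraic description. Let $s_i\in W_a$ be a simple reflection and let $a_i$ be the weight of $T$ on $Is_iI/I$. Let $W_a$ act by $w(f\delta_x)=w(f)\delta_{wx}$. If $\ell(s_ix)=\ell(x)+1$, we can take for $Y_{s_ix}$ a bundle over $\bP^1$ with fiber $Y_x$, and localization on $\bP^1$ gives
\[
M_{s_ix}=T_iM_x,\qquad T_i=\frac{1-q}{1-e^{a_i}}+\frac{1-qe^{-a_i}}{1-e^{-a_i}}\,s_i .
\]
The $T_i$ are Demazure--Lusztig operators. For $P=B$, Theorem \ref{thm01} is therefore a statement about the expansion of certain combinations of translations in the standard basis of the affine Hecke algebra.
\end{Remark}

\section{Parahoric torsors over the projective line}

\subsection{The group scheme}

\subsubsection{}
Let $\tilde C\to C$ be the cover of projective lines given by $t=v^e$. Let $\Hh$ be the dilatation of $H\times\tilde C$ along $P$ at $v=0$ and along $B^-$ at $v=\infty$. Set
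\[
\Gg=({\rm Res}_{\tilde C/C}\,\Hh)^\sigma .
\]
This is a smooth affine group scheme over $C$; for this construction see \cite[\S 3]{PZ}. Its fibers are connected, because $T_H^\sigma$, $P^\sigma$ and the $\sigma$-fixed subgroups of unipotent groups are connected. We have $\Gg(\C[[t]])=\mathcal P$ and $\Gg(C\setminus\{0\})=I^-$. The point $v=1$ identifies the restriction of $\Gg$ to the formal disc at $t=1$ with the constant group $H$.

The stack ${\rm Bun}_\Gg$ of $\Gg$-torsors on $C$ is a smooth algebraic stack, locally of finite type (\cite[Prop.~1]{Heinloth}). Its diagonal is affine and of finite type.

\subsubsection{}
Set $C^\circ=C\setminus\{0,1\}$. By Beauville--Laszlo descent (see \cite[\S 5]{PZ}), $\Gr\times\Fl$ classifies $\Gg$-torsors on $C$ together with a trivialization over $C^\circ$. Forgetting the trivialization gives morphisms
\[
f:\Gr\times\Fl\to {\rm Bun}_\Gg,\qquad f_0=f(0,\cdot):\Fl\to{\rm Bun}_\Gg .
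\]
The morphism $f$ is invariant under $\Gg(C^\circ)$, which acts by changing the trivialization. In particular, it factors through the quotient stack by $T$, and the torsor attached to a $T$-fixed point carries an action of $T$. Set $\E_z=f_0(z)$. The points of $\Fl$ whose torsor is isomorphic to $\E_z$ are those of the orbit $I^-z$.

\begin{lemma}\label{fixed}
The torsors $f(\kappa,w)$ and $\E_{t_\kappa w}$ are $T$-equivariantly isomorphic.
\end{lemma}

\begin{proof}
Consider $g=\Nm(\kappa((v-1)/v))$. It is regular over $C^\circ$ and has value $1$ at infinity, so $g\in\Gg(C^\circ)$. At $v=1$, it is the product of $\kappa(v-1)$ with an element of $T_H(\C[[v-1]])$. At $v=0$, it is the product of $\Nm(\kappa(v))^{-1}$ with an element of $T_H(\C[[v]])^\sigma$, and this last group fixes all $T$-fixed points of $\Fl$. Therefore $g\cdot(0,t_\kappa w)=(\kappa,w)$. Since $g$ commutes with $T$, the lemma follows.
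\end{proof}

\subsection{Affineness}

\subsubsection{}\label{level}
Let $\B\subset{\rm Bun}_\Gg$ be an open substack of finite type that contains $\E_z$. For $k\geq 1$, let $J$ be the group of sections of $\Gg$ over the divisor $k\cdot\infty$. It is a connected solvable linear algebraic group. Let $L\to\B$ be the $J$-torsor of trivializations over this divisor.

The automorphisms which are trivial over $k\cdot\infty$ form a decreasing sequence of closed subgroups of the inertia stack of $\B$, and their intersection is trivial. Since the inertia stack is Noetherian, the sequence is eventually trivial. We fix such a $k$. Then $L$ is a smooth algebraic space of finite type and $\B=[L/J]$. The torsor $\E_z$ corresponds to a locally closed orbit $L_z\simeq J/{\rm Aut}(\E_z)$. We set $\B_z=[L_z/J]$.

\begin{prop}\label{affine}
Let $X\subset\Gr\times\Fl$ be a closed subscheme of finite type with $f(X)\subset\B$. Then $X\times_\B\B_z$ is affine.
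\end{prop}

\begin{proof}
Set $W=X\times_\B\B_z$ and $\widetilde W=X\times_{\B,\E_z}\Spec\C$. The fiber product of $\Gr\times\Fl$ with $\Spec \C$ over ${\rm Bun}_\Gg$ is the functor of trivializations of $\E_z$ over $C^\circ$. This is isomorphic to the functor of sections of $\Gg$ over $C^\circ$, which is an ind-affine ind-scheme because $C^\circ$ and $\Gg$ are affine. Now $\widetilde W$ is of finite type and is closed in this ind-scheme. Hence it is affine.

Since $\infty\in C^\circ$, the given trivializations lift $X\to\B$ to a morphism $X\to L$. We obtain $W\to L_z$, and its base change by the faithfully flat morphism $J\to L_z$ is $\widetilde W\to J$. It follows that $W\to L_z$ is an affine morphism. Finally, $L_z$ is a homogeneous space of a connected solvable linear group and so it is affine (\cite{Rosenlicht}).
\end{proof}

\subsection{Transversality}

\subsubsection{}
Suppose that $Y$ is a smooth variety with an snc divisor $D$. We will say that a morphism from $Y$ to a stack is \emph{smooth on $(Y,D)$} if its restrictions to $Y$ and to all intersections of components of $D$ are smooth.

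Consider $N\times Y_\lambda\times Y_x$ with the snc divisor $D$ which is the sum of the inverse images of $D_\lambda$ and $D_x$. We let $T$ act diagonally, by conjugation on $N$. The morphism
\[
\varphi: N\times Y_\lambda\times Y_x\to{\rm Bun}_\Gg,\qquad \varphi(n,y,y')=f(n\rho(y),\rho(y')),
\]
is $T$-invariant.

\begin{prop}\label{smooth}
(a) The morphism $f_0\circ\rho$ is smooth on $(Y_x,D_x)$.

(b) The morphism $\varphi$ is smooth on $(N\times Y_\lambda\times Y_x,D)$.

(c) The substack $\B_z$ has codimension $\ell(z)$ in $\B$.
\end{prop}

\begin{proof}
Set $\fh=\Lie H$ and $\fg=\Lie\Gg$. Denote by $\fg_1=\fh((v-1))$ and $\fg_0=\fh((v))^\sigma$ the Lie algebras of the two loop groups. Since the sources and the target are smooth, for (a) and (b) it is enough to show that the Kodaira--Spencer maps onto ${\rm H}^1(C,{\rm ad}\,\E)$ are surjective. We will use the evident decomposition
\begin{equation}\label{decomp}
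\fg_0=\Lie I+\Lie I^- .
\end{equation}

In (a), the group ${\rm H}^1(C,{\rm ad}\,\E)$ is a quotient of $\fg_0/\Lie I^-$, and the quotient map is the derivative of the action of $LG$. All strata of $(Y_x,D_x)$ are $I$-stable, so (\ref{decomp}) gives the result.

In (b), the group ${\rm H}^1(C,{\rm ad}\,\E)$ is, in the same way, a quotient of $(\fg_1\oplus\fg_0)/\fg(C^\circ)$. The strata are stable under $N\times I_H\times I$. Hence, at a point $(n,y,y')$, the image of the Kodaira--Spencer map contains the image of
\[
(\Lie N+{\rm Ad}(n)\Lie I_H)\oplus\Lie I=\fh[[v-1]]\oplus\Lie I .
\]
It remains to see that this subspace and $\fg(C^\circ)$ span $\fg_1\oplus\fg_0$. The elements $\sum_j\sigma^j(h(v-1)^{-i})$, for $h\in\fh$ and $i>0$, vanish at infinity and so lie in $\fg(C^\circ)$. They produce all polar parts at $v=1$. We conclude by (\ref{decomp}), since the elements of $\Lie I^-\subset\fg(C^\circ)$ are regular at $v=1$.

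By (a), the morphism $C_z\to{\rm Bun}_\Gg$ is smooth. The inverse image of $\B_z$ is $C_z\cap I^-z=\{z\}$, and (c) follows.
\end{proof}

\section{Dual classes and the structure constants}

In this section we fix $\lambda$, $x$ and $z$. Choose an $H$-stable Schubert variety $X'\subset\Gr$ containing $X_\lambda$. We take $\B$ large enough to contain $\E_z$, the image of $X'\times X_x$, and the images of the finitely many $X_u$ with $a_{\lambda,x}^u\neq0$.

\subsection{The dual class}

\subsubsection{}
By functorial resolution of singularities (\cite[Ch.~3]{Kollar}), there is a $J$-equivariant projective morphism $r:\tilde L\to L$ with the following properties: the space $\tilde L$ is smooth and contains $L_z$ as a dense open subspace, $r$ extends the inclusion of $L_z$, and $E=\tilde L\setminus L_z$ is an snc divisor. Its components are $J$-stable since $J$ is connected. We also write $r:\tilde\B\to\B$ for the quotient by $J$. Set
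\[
S_z=r_*\Big(\Lq(\Omega^1_{\tilde L}(\log E))\cdot\Lq(r^*\Omega^1_L)^{-1}\cdot[\cO(-E)]\Big).
\]
This is a power series in $q$ whose coefficients are classes of $J$-equivariant coherent complexes on $L$. Since $L$ is smooth, these are classes of perfect complexes on $\B$, and so they can be pulled back by any morphism.

\begin{lemma}\label{basechange}
Let $Y$ be a smooth quasi-projective $T$-variety with a $T$-stable snc divisor $D$. Let $g:Y\to\B$ be a $T$-invariant morphism which is smooth on $(Y,D)$. Then $Z=Y\times_\B\tilde\B$ is smooth of pure dimension $\dim Y-\ell(z)$, or is empty. The sum $D+E$ of the inverse images of $D$ and $E$ is an snc divisor on $Z$, and
\[
\Lq(\Omega^1_Y(\log D))\cdot g^*S_z=r_*\big(\Lq(\Omega^1_Z(\log (D+E)))\cdot[\cO(-E)]\big)
\]
in $K^T(Y)[[q]]$.
\end{lemma}

\begin{proof}
Denote by $Y_L$ and $Z_L$ the base changes by $L\to\B$. By assumption, $Y_L\to L$ is smooth and $D$ is a relative snc divisor. The same then holds for its base change $Z_L\to\tilde L$. Together with Proposition \ref{smooth}(c), this gives the first assertions. The bundle of relative logarithmic forms commutes with base change, and so
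\[
[\Omega^1_{Z_L}(\log(D+E))]-[\Omega^1_{\tilde L}(\log E)]=[\Omega^1_{Y_L}(\log D)]-[\Omega^1_L]
\]
as $J\times T$-equivariant classes on $Z_L$. The relative cotangent bundles of $Z_L\to Z$ and $Y_L\to Y$ are both $(\Lie J)^*$. Hence we may replace $Z_L$ and $Y_L$ in this identity by $Z$ and $Y$. Now apply $\Lq$, and use flat base change and the projection formula for $r$.
\end{proof}

\subsubsection{}
If $\E_w$ lies in $\B$, its $T$-action gives a morphism $BT\to\B$. Denote by $S_z(w)\in R(T)[[q]]$ the pull-back of $S_z$.

\begin{prop}\label{dual}
If $f_0(X_u)\subset\B$, then $\sum_wM_u(w)S_z(w)$ is equal to $1$ for $u=z$ and to $0$ otherwise.
\end{prop}

\begin{proof}
By localization, the sum is the equivariant Euler characteristic of the class $\Lq(\Omega^1(\log D_u))\cdot (f_0\rho)^*S_z$ on $Y_u$. By Proposition \ref{smooth}(a) and Lemma \ref{basechange}, it is equal to
\[
\sum_{p,i}(-1)^{p+i}q^p\,\big[{\rm H}^i(Z,\Omega^p_Z(\log(D+E))(-E))\big],\qquad Z=Y_u\times_\B\tilde\B .
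\]
By Hodge theory, the group in brackets is the $p$-th graded piece of the Hodge filtration on ${\rm H}^{p+i}(Z\setminus D,E\setminus D;\C)$. (This is also the case of a map to a point of (H1) and (H2) in \S\ref{saito}.) In particular, the connected group $T$ acts trivially on it. Since $Z\setminus D\to C_u$ is proper, we have
\[
{\rm H}^*(Z\setminus D,E\setminus D;\C)={\rm H}^*(C_u,j_!\C),
\]
where $j$ is the inclusion of $C_u\cap I^-z$. This subset is stable under the cocharacter that contracts $C_u$. Therefore the cohomology of $j_!\C$ is its stalk at $u$. The stalk vanishes for $u\ne z$. For $u=z$, we get a one-dimensional space in degree $0$, which contributes $1$.
\end{proof}

\subsection{A geometric formula}

\subsubsection{}
Set $Z=(N\times Y_\lambda\times Y_x)\times_{\varphi,\B}\tilde\B$ and let $\pi:Z\to N$ be the projection. This is a $T$-equivariant projective morphism. By Proposition \ref{smooth}(b) and Lemma \ref{basechange}, $Z$ is empty or is smooth of pure dimension $\dim N+d$, and it carries the snc divisor $D+E$. Set $U=Z\setminus(D\cup E)$.

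We identify $N$ with its Lie algebra by the exponential map. It then has coordinate functions of weights $\beta\in\Phi^+$, and $K^T(N)=R(T)$.

\begin{thm}\label{formula}
(a) We have
\[
a_{\lambda,x}^z\cdot\prod_{\beta\in\Phi^+}(1-qe^\beta)=\pi_*\big(\Lq(\Omega^1_Z(\log(D+E)))\cdot[\cO(-E)]\big).
\]

(b) Each of $Z\setminus D$ and $Z\setminus E$ admits a proper $N$-morphism, injective on $U$, to a scheme which is affine and of finite type over $N$.
\end{thm}

\begin{proof}
(a) Apply the linear form $\delta_w\mapsto S_z(w)$ to (\ref{defa}). By Proposition \ref{dual},
\[
a_{\lambda,x}^z=\sum_{\kappa,w}M_\lambda(\kappa)M_x(w)S_z(t_\kappa w)
\]
in $\bK[[q]]$. By Lemma \ref{fixed}, $S_z(t_\kappa w)$ is the restriction of $f^*S_z$ to the fixed point $(\kappa,w)$. Hence, by localization and the projection formula,
\[
a_{\lambda,x}^z=\chi^T\big(Y,\ \Lq(\Omega^1_Y(\log D))\cdot\varphi^*S_z|_{\{1\}\times Y}\big),\qquad Y=Y_\lambda\times Y_x .
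\]
The isomorphism $K^T(N)=R(T)$ is given by restriction to $1\in N$. Therefore $a_{\lambda,x}^z$ is the direct image of $\Lq(\Omega^1_Y(\log D))\cdot\varphi^*S_z$ under $N\times Y\to N$. Multiply this by $\Lq(\Omega^1_N)=\prod_\beta(1-qe^\beta)$ and apply Lemma \ref{basechange} to $N\times Y$.

(b) The morphism $Z\setminus D\to N\times C_\lambda\times C_x$ is a base change of $r$, so it is proper. Its target is affine, and it identifies $U$ with the inverse image of $\B_z$.

On the other hand, $Z\setminus E=\varphi^{-1}(\B_z)$. The map $(n,y,y')\mapsto(n,n\rho(y),\rho(y'))$ gives a proper morphism
\[
Z\setminus E\to N\times\big((X'\times X_x)\times_\B\B_z\big).
\]
It is injective on $U$, and its target is affine by Proposition \ref{affine}.
\end{proof}

\section{Nearby cycles and positivity}

\subsection{A general statement}

\subsubsection{}\label{setup}
Until \S\ref{conclusion}, we let $T$ be any torus and $N=\Spec\C[x_1,\dots,x_m]$, where the function $x_j$ has weight $\beta_j$. We assume that some cocharacter $\theta$ of $T$ is positive on all the $\beta_j$. Let $\pi:Z\to N$ be a $T$-equivariant projective morphism, with $Z$ smooth of pure dimension $n=m+d$. Let $D$ and $E$ be $T$-stable reduced divisors without common components such that $D+E$ is snc, and set $U=Z\setminus(D\cup E)$.

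\begin{thm}\label{general}
Assume that $(Z,D,E)$ has the property in Theorem \ref{formula}(b). Then
\[
(-1)^d\,\frac{\pi_*\big(\Lq(\Omega^1_Z(\log(D+E)))\cdot[\cO(-E)]\big)}{\prod_j(1-qe^{\beta_j})}
\]
is a finite sum of terms
\[
q^ke^\nu\prod_{j\in A}\xi_{\beta_j}\prod_{j\in A'}(1+q\xi_{\beta_j}).
\]
Here $k\in\Z$, the sets $A,A'\subset\{1,\dots,m\}$ are disjoint, and $\nu$ is a character of $T$ of the form $\sum_{j\in A'}c_j\beta_j$ with rational numbers $0<c_j<1$.
\end{thm}

\subsubsection{}\label{saito}
We first recall what we need from Saito's theory \cite{Saito1}, \cite{Saito2}. A mixed Hodge module $\cM$ on a smooth variety $X$ has an underlying perverse sheaf and an underlying left $\D_X$-module $M$ with a good filtration $F$. The de Rham complex is placed in degrees $-\dim X,\dots,0$ and is filtered by the subcomplexes $F_pM\to\Omega^1\otimes F_{p+1}M\to\cdots$. Almost all of its graded pieces are acyclic, and we set
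\[
{\rm dr}(\cM)=\sum_pq^{-p}[\gr^F_p\DR(M)].
\]

(H1) If $\pi$ is projective, the filtered direct image $\pi_+(M,F)$ is strict and its cohomology modules underlie the mixed Hodge modules $\Hh^i\pi_*\cM$. There is a natural isomorphism $\gr^F\DR\,\pi_+\simeq R\pi_*\,\gr^F\DR$ (\cite[2.3.7]{Saito1}, \cite[2.14]{Saito2}).

(H2) Consider the inclusions $j':U\to Z\setminus D$ and $j:Z\setminus D\to Z$, and let $\cL=j_*j'_!\Q^H_U[n]$. Its filtered module is $\D_Z\otimes_{\D_Z(\log (D+E))}\cO_Z(D)$, with the filtration by order, and
\[
\gr^F_{-p}\DR(\cL)\simeq\Omega^p_Z(\log(D+E))(-E)[n-p].
\]
(See \cite[3.10, 3.11]{Saito2}. In local coordinates, $\cL$ is an external product of modules in one variable, each of which is constant, a $*$-extension or a $!$-extension.) Interchanging $D$ and $E$ replaces the perverse sheaf of $\cL$ by its Verdier dual.

(H3) Call a filtered $\D_N$-module \emph{of Hodge type} if it is a direct summand of the filtered module of a mixed Hodge module. Such a module has a canonical decreasing, exhaustive filtration $V^\alpha$ along $x=x_1$, which is discretely indexed by $\Q$. The operator $x\partial_x-\alpha$ is nilpotent on $\gr_V^\alpha M$, and the maps
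\begin{align*}
x&: F_pV^\alpha M\to F_pV^{\alpha+1}M &&(\alpha>-1),\\
\partial_x&: F_p\gr_V^\alpha M\to F_{p+1}\gr_V^{\alpha-1}M &&(\alpha<0)
\end{align*}
are bijective. For $-1\le\alpha\le0$, the module $\gr^\alpha_VM$ with the induced filtration is of Hodge type on the hyperplane $x=0$. Indeed, for $-1<\alpha\le 0$ these modules are the summands of the nearby cycles, and for $\alpha=-1$ we get the unipotent vanishing cycles, up to a shift of $F$ (\cite[3.2.1]{Saito1}, \cite[\S 2]{Saito2}).

\subsection{Proof of Theorem \ref{general}}

\subsubsection{}
We start by showing that only one Hodge module is involved.

\begin{lemma}\label{perverse}
We have $\Hh^i\pi_*\cL=0$ for $i\neq0$.
\end{lemma}

\begin{proof}
Factor $Z\setminus D\to N$ as $b\circ p$, where $p$ is proper and injective on $U$, and $b$ is affine. The complex of sheaves that underlies $\pi_*\cL$ is $Rb_*R(pj')_!\Q_U[n]$. Since $pj'$ is quasi-finite, $R(pj')_!\Q_U$ is a constructible sheaf whose support has dimension at most $n$. Its shift by $n$ is therefore in perverse degrees $\le0$. By Artin's theorem (\cite[4.1.1]{BBD}), this property is preserved by $Rb_*$. The same argument with $D$ and $E$ interchanged applies to the Verdier dual, and so the complex is perverse.
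\end{proof}

Set $\cM=\Hh^0\pi_*\cL$ and let $(M,F)$ be the global sections of its filtered module. The module in (H2) is $T$-equivariant, and the constructions in (H1) are natural and commute with base change by the action and the projection $T\times N\to N$. Hence $M$ is a $T$-equivariant $\D_N$-module, the filtration $F$ is $T$-stable, and the isomorphisms of (H1) and (H2) are equivariant. In particular, $\eta\in\Lie T$ acts on $M$ as the operator
\begin{equation}\label{euler}
\sum_j\beta_j(\eta)\,x_j\partial_{x_j}.
\end{equation}

Each $F_pM$ is a finitely generated $\cO(N)$-module. It therefore has a character $\ch F_pM$ in the completion $\hat R$ of $R(T)$ in the direction of $\theta$. Set
\[
h(M)=\prod_{j=1}^m(1-e^{\beta_j})\cdot\sum_pq^{-p}\ch(\gr_p^FM)\in\hat R((q^{-1})).
\]
The class in $K^T(N)=R(T)$ of a coherent sheaf is $\prod_j(1-e^{\beta_j})$ times the character of its sections. Thus
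\[
{\rm dr}(\cM)=(-1)^m\prod_j(1-qe^{\beta_j})\cdot h(M).
\]
On the other hand, (H1), (H2) and Lemma \ref{perverse} give
\[
{\rm dr}(\cM)=\pi_*{\rm dr}(\cL)=(-1)^n\pi_*\big(\Lq(\Omega^1_Z(\log(D+E)))\cdot[\cO(-E)]\big).
\]
We conclude that $h(M)$ is the expansion in $q^{-1}$ of the rational function in Theorem \ref{general}.

\subsubsection{}
The series $h(M)$ is defined for any module of Hodge type with a rational action of $T$ that preserves $F$ and is compatible with the action of $T$ on $\D_N$. For such a module, the filtration $V$ is $T$-stable because it is canonical. Hence the $\gr_V^\alpha M$, for $-1\le\alpha\le0$, are modules of the same kind on the hyperplane $x_1=0$.

\begin{lemma}\label{recursion}
With $\beta=\beta_1$, we have
\[
h(M)=h(\gr^0_VM)+qe^\beta\xi_\beta\, h(\gr_V^{-1}M)+e^\beta(1+q\xi_\beta)\sum_{-1<\alpha<0}h(\gr_V^\alpha M).
\]
\end{lemma}

\begin{proof}
Fix $p$ and a weight $\mu$. The $\mu$-weight space of $F_pM$ is finite dimensional. For large integers $i$, it meets $F_pV^iM=x^iF_pV^0M$ trivially, since $\theta$ is bounded below on the weights of $F_pM$. So $V$ induces a finite filtration on this weight space. It follows that
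\[
\sum_pq^{-p}\ch(\gr^F_pM)=\sum_{\alpha\in\Q}h_\alpha,\qquad h_\alpha:=\sum_pq^{-p}\ch(\gr_p^F\gr_V^\alpha M).
\]
By (H3), we have $h_{\alpha+1}=e^\beta h_\alpha$ for $\alpha>-1$, and $h_{\alpha-1}=q^{-1}e^{-\beta}h_\alpha$ for $\alpha<0$. Summing the geometric series, we find
\[
(1-e^\beta)\sum_{i\in\Z}h_i=h_0+\frac{1-e^\beta}{1-q^{-1}e^{-\beta}}\,h_{-1}=h_0+qe^\beta\xi_\beta\,h_{-1}.
\]
Similarly, for $-1<\alpha<0$,
\[
(1-e^\beta)\sum_{i\in\Z}h_{\alpha+i}=\Big(1-\frac{1-e^\beta}{1-qe^\beta}\Big)h_\alpha=e^\beta(1+q\xi_\beta)\,h_\alpha .
\]
Add these identities and multiply by $\prod_{j\geq2}(1-e^{\beta_j})$.
\end{proof}

\subsubsection{}
We now apply Lemma \ref{recursion} successively to $x_1,\dots,x_m$. For a rational point $\alpha\in[-1,0]^m$, let $M_\alpha$ be the corresponding iterated graded piece of $M$. It is a finite dimensional filtered representation of $T$, and it vanishes for all but finitely many $\alpha$.

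The operator $x_j\partial_{x_j}$ commutes with the differential operators in the later variables. It therefore preserves the later $V$-filtrations and acts on $M_\alpha$ with the single eigenvalue $\alpha_j$. By (\ref{euler}), if $M_\alpha\ne0$ then $\sum_j\alpha_j\beta_j$ is a character of $T$, and $T$ acts on $M_\alpha$ by this character. Set
\[
A=\{j\mid\alpha_j=-1\},\qquad A'=\{j\mid-1<\alpha_j<0\},\qquad\nu=\sum_{j\in A'}(1+\alpha_j)\beta_j .
\]
Then $\nu=\sum_j\alpha_j\beta_j+\sum_{j\in A\cup A'}\beta_j$ is also a character, and we obtain
\[
h(M)=\sum_{\alpha,\,p}\dim(\gr_p^FM_\alpha)\cdot q^{|A|-p}\,e^\nu\prod_{j\in A}\xi_{\beta_j}\prod_{j\in A'}(1+q\xi_{\beta_j}).
\]
Both sides are expansions of rational functions with denominator $\prod_j(1-qe^{\beta_j})$, so these functions are equal. This completes the proof of Theorem \ref{general}.\qed

\subsection{The main results}\label{conclusion}

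We return to the notations of the introduction.

\subsubsection{Proof of Theorem \ref{thm01}}
The subgroup of $T$ on which $Q$ is trivial is central in $H$. It acts trivially on $N\times C_\lambda\times C_x$, hence on the dense open subset $U$ of $Z$, and hence on $Z$. We can therefore apply Theorem \ref{general} to the family of Theorem \ref{formula}, using the torus with character group $Q$. By (\ref{xi}), we obtain the expression (\ref{term}), except that so far $k\in\Z$.

Suppose that the least exponent $k_0$ which occurs is negative. In the expansion at $q=0$, the coefficient of $q^{k_0}$ is a non-empty sum of terms $e^\nu\prod_{\beta\in A}(e^\beta-1)$. Each of these is positive at the point $\theta(2)\in T$. This is impossible, because $a_{\lambda,x}^z$ is regular at $q=0$ (\S\ref{product}).

By (\ref{serre}), the structure constants for the classes $\MC_x$ are $q^d\,\overline{a_{\lambda,x}^z}$. The bar involution sends $\xi_\beta$ to $q\xi_\beta$, and it sends $1+q\xi_\beta$ to $e^\beta(1+q\xi_\beta)$. Hence it takes a term (\ref{term}) to a term of the same form, with $c_\beta$ replaced by $1-c_\beta$ and with a different power of $q$. The exponents in the resulting sum are again non-negative, by the argument above.\qed

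\subsubsection{Proof of Corollaries \ref{cor02} and \ref{cor03}}
Suppose that $H={\rm SL}_n$ and $\sigma=1$. The roots in $A'$ are the columns of the incidence matrix of a directed graph, and such a matrix is totally unimodular. Hence the non-empty polytope
\[
\{c\in[0,1]^{A'}\mid \textstyle\sum_\beta c_\beta\beta=\nu\}
\]
has integral vertices. In other words, $\nu$ is the sum of a subset $A''$ of $A'$. By (\ref{xi}), the term (\ref{term}) is equal to
\[
q^k\prod_{\beta\in A}\xi_\beta\prod_{\beta\in A''}(1+\xi_\beta)\prod_{\beta\in A'\setminus A''}(1+q\xi_\beta).
\]
This gives Corollary \ref{cor02}.

For Corollary \ref{cor03}, set $q=0$ in Theorem \ref{thm01} and Corollary \ref{cor02}; then $M_x=[\cO_{X_x}]$. The distinct restrictions to $T$ of the simple roots form a basis of $Q$. In this basis, $\nu$ and all $\beta\in\Phi^+$ have non-negative integral coordinates. Therefore $e^\nu$ and $e^\beta-1$ are polynomials with non-negative integer coefficients in the $e^\alpha-1$.\qed

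\subsubsection{}
We now pass to equivariant homology. The homogenized CSM class of the cell $C_x$ is
\[
c_x=\rho_*\Big(\sum_i\hbar^{\ell(x)-i}\,c^T_i\big(T_{Y_x}(-\log D_x)\big)\cap[Y_x]\Big).
\]
We define the product by the rule of \S\ref{product} on the classes of the fixed points.

\begin{cor}\label{corCSM}
After multiplication by $(-1)^d$, the coefficient of $c_z$ in $c_\lambda*c_x$ is a finite sum of products $\prod_{\beta\in A}\beta/(\hbar-\beta)$, where $A\subset\Phi^+$.
\end{cor}

\begin{proof}
Substitute $e^\chi=\exp(\varepsilon\chi)$ and $q=\exp(-\varepsilon\hbar)$, and let $\varepsilon\to0$. Consider a fixed point of $Y_x$ with tangent weights $\chi_i$ and logarithmic tangent weights $\chi'_i$. Its contribution to $M_x$ is $\prod_i(1-qe^{-\chi'_i})/(1-e^{-\chi_i})$. This tends to $\prod_i(\hbar+\chi'_i)/\chi_i$, which is its contribution to $c_x$. The diagonal coefficients (\ref{leading}) have non-zero limits, so the structure constants also converge. Finally, $q^ke^\nu$ tends to $1$ and $\xi_\beta$ tends to $\beta/(\hbar-\beta)$.
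\end{proof}

\subsection{Examples}

\begin{example}
Let $H={\rm SL}_2$, $\sigma=1$ and $P=H$. Write $M_k$ for the class of the cell of dimension $k$, and $\xi$ for $\xi_\alpha$, where $\alpha$ is the positive root. The recursion of Remark \ref{hecke} gives
\[
M_1*M_1=-\xi M_3+(1+\xi)M_2-q(1+\xi)M_1+q(1+\xi)M_0 .
\]
The last two terms vanish at $q=0$, so they are not seen in ordinary $K$-homology.
\end{example}

\begin{example}
Let $H={\rm SL}_3$, $\sigma\neq1$ and $P=B$, so that $LG$ is the loop group of a ramified special unitary group. The three positive roots restrict to $\alpha$, $\alpha$ and $2\alpha$. Take for $C_\lambda$ the cell of dimension one, which has weight $-2\alpha$, and take $x=1$. The cell of $z=t_\lambda$ has dimension four, with weights $-2\alpha,-\alpha,-2\alpha,-\alpha$. Thus $d=-3$, and (\ref{leading}) gives
\[
a_{\lambda,1}^z=-\xi_\alpha^2\,\xi_{2\alpha}.
\]
Here every positive root of $H$ is used exactly once.
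\end{example}

\end{document}
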